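# The Bras-Amorós Fibonacci inequality holds for all large genera

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n_g$ be the number of numerical semigroups of genus $g$. Bras-Amorós conjectured in 2008 that $n_g\ge n_{g-1}+n_{g-2}$. We prove this for all $g\ge 10^{29}$. We also find the second term in the asymptotics of $n_g$:
$$n_g=S\varphi^g-S'\psi^g+O(\lambda^g),$$
where $S,S'>0$, $\varphi$ is the golden ratio, $\psi\approx1.51519$ is algebraic, and $\lambda<\psi$. Along the way we prove Zhu's conjecture on the growth of the number of semigroups of depth at least four.

## 1. Introduction

A *numerical semigroup* is a submonoid $\Lambda\subseteq\mathbb N_0$ with finite complement. The elements of the complement are its *gaps*, and their number is the *genus* $g$. We write $m$ for the least positive element, $F$ for the largest gap, and $c=F+1$ for the conductor. The *depth* is $\lceil c/m\rceil$.

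Bras-Amorós [3] conjectured that
$$n_g\ge n_{g-1}+n_{g-2}\qquad(g\ge2).$$

### Previous results

Zhai [10] proved that $n_g\sim S\varphi^g$ for some $S>0$. This does not determine the sign of $n_g-n_{g-1}-n_{g-2}$, because the main terms cancel. Eliahou and Fromentin [4] proved the inequality for the count of semigroups of depth at most $3$. Liu [7] recently gave a computer-assisted proof of the weaker inequality $n_g\ge n_{g-1}$ for all $g$, leaving the Fibonacci inequality open. The values of $n_g$ are known for $g\le80$ (see [7, §1]). To our knowledge, the Fibonacci inequality was not known to hold for infinitely many $g$.

Let $s_g$ count the semigroups of genus $g$ with $c=3m$, and let $\hat n_g$ count those with $c>3m$. Then
$$n_g-n_{g-1}-n_{g-2}=s_g+\hat n_g-\hat n_{g-1}-\hat n_{g-2}. \tag{1}$$
This identity is in [12, §3.3 and §7.4], and we recall its proof below.

Let $\rho$ be the positive root of $x^3+2x^4+2x^5+x^6=1$, and put
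$$\psi=\frac1\rho\approx1.51519,\qquad \theta=\frac1{\rho+\rho^2}\approx0.9128 .$$
The best previous bounds are Zhu's [12]:
$$\psi\le\limsup s_g^{1/g}\le\limsup\hat n_g^{1/g}<1.55,\qquad n_g=S\varphi^g+O(1.55^g).$$
More precisely, his upper bound is about $1.5493$. The lower bound was found independently by Bacher [1].

Zhu conjectured [12, §7.3] that both $s_g$ and $\hat n_g$ have consecutive ratios tending to $\psi$, and that each has the form $g^{a+o(1)}\psi^g$. He observed [12, §7.4] that the Bras-Amorós inequality for large $g$ would then depend on whether $\lim \hat n_g/s_g$, if it exists, lies below or above
$$\frac{\theta}{1-\theta}\approx10.465 .$$

### New results

**Theorem 1.** For every $g\ge10^{29}$,
$$n_g-n_{g-1}-n_{g-2}>10^{-3}\psi^g .$$

**Theorem 2.** Let $\eta=5\cdot10^{-5}$ and $\lambda=e^{-\eta}\psi$. There are positive constants $L,\hat L,S'$ such that
$$s_g=L\psi^g+O(\lambda^g),\qquad \hat n_g=\hat L\psi^g+O(\lambda^g),\qquad n_g=S\varphi^g-S'\psi^g+O(\lambda^g).$$
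Moreover,
$$7.4<\frac{\rho}{1-\theta}\le\frac{\hat L}{L}\le\frac{\theta^2}{1-\theta}<9.6 .$$

Theorem 2 proves all three parts of Zhu's conjecture. Both polynomial exponents are $0$, although the small-genus data in [12] had suggested values between $1.6$ and $1.7$.

We have not optimized the threshold in Theorem 1, and we do not settle the conjecture in the range $80<g<10^{29}$. The proofs use no computer calculation.

### Outline

We give each semigroup the weight $\rho^g$. Sections 3 and 4 show that, among semigroups with $c\ge3m$, essentially all the weight lies on those with $F$ close to $3m$ and with every positive element other than $m$ at least about $F/2$. Section 5 counts these semigroups exactly.

The count shows that the semigroups with $F=3m+k$ asymptotically number at most $\theta^{k+1}s_g$. The sum of $\theta^{k+1}$ over $k\ge0$ is exactly Zhu's critical value $\theta/(1-\theta)$. But $k=0$ cannot occur, since $3m\in\Lambda$. This missing term gives the strict inequality.

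## 2. Preliminaries

All intervals of positions are intervals of integers. Put
$$p(x)=1+x+x^2,\qquad \alpha(x)=x(1+x),\qquad \beta(x)=x^2p(x).$$
Then $\alpha(x)\beta(x)=x^3+2x^4+2x^5+x^6$, so $\beta(\rho)=1/\alpha(\rho)=\theta$. It follows that
$$1+\rho=\frac1{\rho\theta},\qquad \frac{p(\rho)}{1+\rho}=\frac{\theta^2}{\rho}. \tag{2}$$
Evaluating these polynomials at $0.659$ and $0.66$ gives
$$0.659<\rho<0.66,\qquad 0.912<\theta<0.913,\qquad 2.093<p(\rho)<2.096 .$$
For a family $\mathcal F$ of semigroups, write $Z(\mathcal F)=\sum_{\Lambda\in\mathcal F}\rho^{g(\Lambda)}$.

For $0\le u\le F$, at least one of $u$ and $F-u$ is a gap. Hence $g\le c\le2g$.

Let $w_i$ be the number of gaps congruent to $i$ modulo $m$. These gaps form an initial segment of their residue class, so the *Kunz word* $w_1\cdots w_{m-1}$ determines $\Lambda$. The word is a composition of $g$, so $n_g\le2^g$.

Semigroups of depth at most $3$ correspond to words over $\{1,2,3\}$ having no $i,j$ with $w_i=w_j=1$ and $w_{i+j}=3$. Appending or deleting a final $1$ or $2$ preserves this condition. The words ending in $3$ are those with $c=3m$. This proves (1).

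For a semigroup with $c\ge3m$, define
$$k=F-3m,\qquad T=\{F-2b:\ b\in\Lambda,\ m<b<F/2\},$$
$$\tau=\max(T\cup\{0\}),\qquad \sigma=k+1+\tau=c-3m+\tau .$$
Since $3m\in\Lambda$, we have $k\in\{-1,1,2,3,\dots\}$. Call such a semigroup *exceptional* if $m\le3\sigma+3$.

The next two sections prove the following estimate.

**Proposition 3.** Let $b_g$ be the number of exceptional semigroups of genus $g$, and let $K=\exp(10^{24})$. Then $b_g\rho^g\le Ke^{-\eta g}$ for all $g\ge0$.

## 3. Containers

Fix $r=10^6$ and a conductor $c\ge r^4$. A *container* is a triple $(D,C,E)$ with
$$0\le D\le c,\qquad C\subseteq[0,D),\qquad E\subseteq[D,c),\qquad 2|C|\le D+3c/r .$$
A semigroup *fits* the container if $\Lambda\cap[0,D)\subseteq C$ and its set of gaps in $[D,\infty)$ is exactly $E$.

**Lemma 4.** There is a family of at most $r(er)^{2c/r}$ containers such that every semigroup of conductor $c$ fits one of them.

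The use of a last dense cluster of gaps follows Zhu [12, §5]; see also Li [6]. The greedy construction is Sapozhenko's form [8] of the graph container method of Kleitman and Winston [5].

*Proof.* Partition $[0,c)$ into $r$ fixed intervals, each of size at most $c/r+1$. A semigroup $\Lambda$ of conductor $c$ has at least $c/2\ge r^3$ gaps, so some interval contains at least $r^2$ gaps. Let $[D',D)$ be the last such interval, and let $G$ be a set of $r^2$ gaps in it. Let $E$ be the set of gaps in $[D,c)$. Then $|G\cup E|\le r^3\le c/r$.

Put $V=[0,D)$. For $u\in V$ let $N(u)=\{v\in V:u+v\in G\}$, and for $P\subseteq V$ let $N(P)=\bigcup_{u\in P}N(u)$. We have $|N(u)|\le r^2$, with equality when $u<D'$.

Start with $P=\varnothing$. As long as some $u\in\Lambda\cap V$ satisfies $|N(u)\setminus N(P)|\ge r$, add such a $u$ to $P$. At the end, $|P|\le c/r$. Define
$$C=\{u\in V\setminus N(P):\ |N(u)\setminus N(P)|<r\}.$$
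Since $\Lambda$ is closed under addition, $N(P)$ is disjoint from $\Lambda$. Therefore $\Lambda\cap V\subseteq C$.

Let $C'=C\cap[0,D')$. Counting the pairs $(u,v)\in C'\times N(P)$ with $u+v\in G$ in two ways gives
$$(r^2-r)|C'|\le r^2|N(P)|\le r^2(D-|C|).$$
Thus $|C'|-c/r\le D-|C|$. Since $|C'|\ge|C|-c/r-1$, we obtain $2|C|\le D+3c/r$.

The container is determined by $D$, $G\cup E$ and $P$. There are at most $r$ choices for $D$. Each of the two sets has at most $\sum_{j\le c/r}\binom cj\le(er)^{c/r}$ choices. ∎

## 4. The weight of a container

Let $h(a)=1+\rho+\dots+\rho^a$. Say that a random variable $\xi$ is *geometric with cap $a$* if $\mathbb P(\xi=n)=\rho^n/h(a)$ for $0\le n\le a$.

**Lemma 5.** Let $\xi,\xi'$ be independent geometric variables with arbitrary caps, and let $n\ge1$. Then
$$\mathbb P(\xi\ge n)\le\rho^n,\qquad \mathbb P(\xi+\xi'\ge n)\le0.95^{2n}.$$
If both caps are at most $2$, then $\mathbb P(\xi+\xi'\ge n)\le0.89^{2n}$.

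*Proof.* These probabilities increase with the caps. For infinite caps, the first equals $\rho^n$. The second equals
$$\rho^n\bigl(1+n(1-\rho)\bigr)\le\bigl(\rho(2-\rho)\bigr)^n,$$
and $\rho(2-\rho)<0.8844<0.95^2$.

If both caps equal $2$, the probabilities for $n=1,2,3,4$ are
$$1-\frac1{p(\rho)^2},\qquad 1-\frac{1+2\rho}{p(\rho)^2},\qquad \frac{2\rho^3+\rho^4}{p(\rho)^2},\qquad \frac{\rho^4}{p(\rho)^2}.$$
They are less than $0.78$, $0.48$, $0.18$ and $0.05$ respectively, and so each is less than $0.89^{2n}$. For $n>4$ the probability is zero. ∎

**Lemma 6.** Fix $c\ge r^4$, $m\le c/3$, $\tau\ge0$ and a container $(D,C,E)$. Let $\mathcal F$ be the family of semigroups with these values of $c,m,\tau$ that fit the container. Then
$$Z(\mathcal F)\le\exp\Bigl(\frac cr+1-\frac{c-3m+\tau}{1000}\Bigr).$$

*Proof.* We may assume that $\mathcal F\ne\varnothing$. Delete $1,\dots,m-1$ from $C$. The result is still a container, and every member of $\mathcal F$ fits it. Put
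$$\Delta=D-2|C|,\qquad \Delta^+=\max(\Delta,0),\qquad M=(c-3m)+(c-D)+\Delta^+ .$$
Since $\Delta\ge-3c/r$ and $0.72^{-3}<e$, we have
$$y^\Delta\le e^{c/r}\,0.98^{\Delta^+}\qquad\text{for }0.72\le y\le0.98. \tag{3}$$

**Step 1: a product measure.** For $0\le i<m$, let $\mu_i$, $a_i$ and $\ell_i$ count the elements congruent to $i$ modulo $m$ in the sets
$$[0,D),\qquad C,\qquad \bigl([0,D)\setminus C\bigr)\cup E,$$
respectively. If $i\ne0$ and $\mu_i\le3$, then $a_i\le2$, because $i\notin C$.

For $\Lambda\in\mathcal F$, let $\xi_i$ count the gaps that lie in $C$ and are congruent to $i$. Then
$$w_i=\ell_i+\xi_i,\qquad \xi_0=0,\qquad 0\le\xi_i\le a_i .$$
The vector $\xi$ determines $\Lambda$, so we identify $\mathcal F$ with a set of such vectors.

Let $\mathbb P$ be the measure under which the $\xi_i$ are independent and geometric, with cap $0$ for $i=0$ and cap $a_i$ otherwise. Then
$$Z(\mathcal F)=\rho^{D-|C|+|E|}\,\mathbb P(\mathcal F)\prod_{i=1}^{m-1}h(a_i).$$
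The sequence $h(a)=(1-\rho^{a+1})/(1-\rho)$ is log-concave. Hence $h(a)\le h(1)\bigl(h(2)/h(1)\bigr)^{a-1}$ for all integers $a\ge0$. Using $h(a_0)\ge1$, $\sum_i a_i=|C|$ and (2), we get
$$\prod_{i=1}^{m-1}h(a_i)\le(\rho\theta)^{-m}(\theta^2/\rho)^{|C|-m}=\rho^{-|C|}\theta^{2|C|-3m}.$$
Therefore
$$Z(\mathcal F)\le\rho^{|E|}\,\theta^{D-3m}\,(\rho/\theta)^{\Delta}\,\mathbb P(\mathcal F). \tag{4}$$
We now bound $\mathbb P(\mathcal F)$ in two ways.

**Step 2: reflection about $F/2$.** Let $i^*$ be the residue of $F-i$ modulo $m$. Let $\nu_i$ count the elements of $[0,F]$ congruent to $i$, so that $\nu_i=\nu_{i^*}$. Since one of $u$ and $F-u$ is always a gap, $w_i+w_{i^*}\ge\nu_i$. Thus every member of $\mathcal F$ satisfies
$$\xi_i+\xi_{i^*}\ge\delta_i:=\nu_i-\ell_i-\ell_{i^*}\qquad\text{for all }i. \tag{5}$$
Here $\delta_i=\delta_{i^*}$, and
$$\sum_i\delta_i=c-2(D-|C|+|E|)=c-D-\Delta-2|E|.$$

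Put $\kappa=0.89$ if $D\le3m$, and $\kappa=0.95$ otherwise. In the first case all caps are at most $2$. In both cases $\rho<\kappa^2$.

By Lemma 5, the $i$th inequality in (5) has probability at most $\kappa^{2\delta_i}$ if $i\ne i^*$, and at most $\kappa^{\delta_i}$ if $i=i^*$. These bounds hold trivially when $\delta_i\le0$. Different orbits $\{i,i^*\}$ involve independent variables, so
$$\mathbb P(\mathcal F)\le\kappa^{c-D-\Delta-2|E|}.$$
Substituting in (4) and using $\rho<\kappa^2$ gives
$$Z(\mathcal F)\le\theta^{D-3m}\kappa^{c-D}\Bigl(\frac{\rho}{\theta\kappa}\Bigr)^{\Delta}.$$

We claim that $\theta^{D-3m}\kappa^{c-D}\le0.98^{(c-3m)+(c-D)}$.

- If $D\le3m$, the left side equals $\theta^{c-3m}(\kappa/\theta)^{c-D}$, and $\kappa/\theta<0.89/0.912<0.98$.
- If $D>3m$, the left side is at most $0.98^{(D-3m)+2(c-D)}$, because $0.95<0.98^2$. This exponent equals $(c-3m)+(c-D)$.

Applying (3) with $y=\rho/(\theta\kappa)$, and using $0.98<e^{-1/50}$, we obtain
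$$Z(\mathcal F)\le\exp\Bigl(\frac cr-\frac M{50}\Bigr). \tag{6}$$

**Step 3: translation by the second positive element.** Put $z=|D-3m|$, so that $z\le M$. We claim that
$$\mathbb P(\mathcal F)\le\exp\Bigl(1+\frac{12M-\tau}{50}\Bigr). \tag{7}$$
This is trivial if $\tau=0$. Otherwise every member of $\mathcal F$ contains $(F-\tau)/2$. Write this element as $m+j$, so that $j\ge1$ and $2j=c-1-\tau-2m$.

Let
$$J=\{i:\ 1\le i<m,\ \mu_i=3,\ a_i=2\},\qquad I=\{i\in J:\ i+j<m,\ \mu_{i+j}=3\}.$$
The $\mu_i$ differ from one another by at most $1$, so $\sum_i|\mu_i-3|=z$. Hence at most $z$ classes have $\mu_i\ne3$, and each of these satisfies $a_i\le\mu_i\le4|\mu_i-3|$. A class with $\mu_i=3$ has $a_i\le1$ unless $i\in J$ or $i=0$. It follows that
$$|C|\le m+|J|+4z+2,\qquad |I|\ge|J|-j-z .$$
Together with $2|C|=D-\Delta\ge3m-z-\Delta^+$, these give
$$2|I|\ge\tau-(c-3m)-\Delta^+-11z-3\ge\tau-12M-3 .$$

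Let $i\in I$ and $\Lambda\in\mathcal F$. The elements of $C$ in class $i$ are $m+i$ and $2m+i$. If $\xi_i=0$, then $m+i\in\Lambda$, and hence $2m+i+j\in\Lambda$. This element is less than $D$, so it lies in $C$, and therefore $\xi_{i+j}<a_{i+j}$. Thus $\mathcal F$ avoids the event
$$\{\xi_i=0,\ \xi_{i+j}=a_{i+j}\}.$$
Both caps are at most $2$, so this event has probability at least $\rho^2/p(\rho)^2>0.08$.

The pairs $\{i,i+j\}$ with $i\in I$ are the edges of a disjoint union of paths. We can therefore choose at least $|I|/2$ pairwise disjoint pairs, and their events are independent. So $\mathbb P(\mathcal F)\le e^{-0.04|I|}$, which proves (7).

Now use (4), (7), the bound $\theta^{D-3m}\le e^{z/10}\le e^{M/10}$, and (3) with $y=\rho/\theta$. They give
$$Z(\mathcal F)\le\exp\Bigl(\frac cr+1+\frac{17M-\tau}{50}\Bigr). \tag{8}$$

**Step 4: combining the bounds.** Take the geometric mean of (6) and (8) with weights $18/19$ and $1/19$:
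$$Z(\mathcal F)\le\exp\Bigl(\frac cr+1-\frac{M+\tau}{950}\Bigr).$$
Since $M\ge c-3m$, the lemma follows. ∎

*Proof of Proposition 3.* An exceptional semigroup has $c\le3m+\sigma\le10\sigma+9$. For a given $c\ge10^{24}$ there are at most $c^2$ pairs $(m,\tau)$. By Lemmas 4 and 6, the exceptional semigroups of conductor $c$ have total weight at most
$$c^2\,r\,(er)^{2c/r}\exp\Bigl(\frac cr+1-\frac{c-9}{10^4}\Bigr)\le\exp(-6\cdot10^{-5}c).$$
Here we used $(2\log(er)+1)/r<3.1\cdot10^{-5}$.

For $g\ge10^{24}$, summing over $g\le c\le2g$ gives
$$b_g\rho^g\le(g+1)\exp(-6\cdot10^{-5}g)\le e^{-\eta g}.$$
For smaller $g$, the bound $b_g\le2^g$ gives $b_g\rho^ge^{\eta g}\le e^g\le K$. ∎

## 5. Counting the remaining semigroups exactly

A *shape* is a triple $(\varepsilon,T,k)$ in which $\varepsilon\in\{0,1\}$, $T$ is a finite set of positive integers congruent to $\varepsilon$ modulo $2$, and $k\in\{-1,1,2,\dots\}$. A shape determines $\tau$ and $\sigma$ as in Section 2.

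Every semigroup with $c\ge3m$ has a shape, where $\varepsilon$ is the parity of $F$. Its least positive element then satisfies $m\equiv k+\varepsilon\pmod2$.

For $x>0$, let $X_1,X_2,\dots$ and $Y_0,Y_1,\dots$ be independent $\{0,1\}$-valued variables with
$$\mathbb P_x(X_j=1)=\frac1{p(x)},\qquad \mathbb P_x(Y_i=1)=\frac{1+x}{p(x)}.$$
Set $Y_{-1}=1$. Let $\mathcal E_T$ be the event that all of the following hold:

- $Y_0=0$;
- $Y_{(t+t')/2}=1$ for all $t,t'\in T$;
- $X_{t-2i}\le Y_i$ for all $t\in T$ and $0\le i<t/2$.

This event does not depend on $m$ or $k$.

The next lemma sorts semigroups by their elements below $F/2$. Related decompositions appear in [2, 9, 11].

**Lemma 7.** Fix a shape $(\varepsilon,T,k)$, and let $m\ge3\sigma+2$ satisfy $m\equiv k+\varepsilon\pmod 2$. Put
$$N_1=\frac{m-k-\varepsilon}2,\qquad N_2=\frac{m+k+\varepsilon}2 .$$
The sum of $x^{g(\Lambda)}$ over the semigroups with this shape and this value of $m$ is
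$$W_m(x)=x^{-\varepsilon}\,\alpha(x)^{N_1-|T|-1}\,\beta(x)^{N_2}\;\mathbb P_x(\mathcal E_T,\ Y_k=1). \tag{9}$$

*Proof.* Put $F=3m+k$, $H=\lfloor F/2\rfloor$ and $B=\{(F-t)/2:t\in T\}$. The hypothesis $m\ge3\sigma+2$ gives
$$\tau+2\max(\tau,k)<m+k,\qquad k+\tau<m .$$
Equivalently,
$$\frac{F+\tau}2<F-m-\max(\tau,k),\qquad F-m<m+\frac{F-\tau}2 . \tag{10}$$
In particular, $2m<F<4m$ and $B\subseteq(m,F/2)$.

The semigroups to be counted are the additively closed sets
$$\Lambda=\{0,m\}\cup B\cup U\cup(F,\infty)$$
with $U\subseteq(H,F]$ and $F\notin U$. A sum of two positive elements of such a set exceeds $H$, and a sum of two elements of $U$ exceeds $F$. So the conditions on $U$ are exactly the following.

- **(a)** If $u\in U$ and $u+m\le F$, then $u+m\in U$.
- **(b)** $m+B\subseteq U$.
- **(c)** $F\notin U$; $B+B\subseteq U$; and $u+b\in U$ whenever $u\in U$, $b\in B$ and $u+b\le F$.
- **(d)** $2m\in U$.

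Partition $(H,F]$ into the $N_2$ *pairs* $\{u,u+m\}$ with $H<u\le F-m$ and the $N_1$ *singletons* $\{u\}$ with $F-m<u\le H+m$.

Give $U$ the weight $x^{|(H,F]\setminus U|}$. The sets satisfying (a) have total weight $(1+x)^{N_1}p(x)^{N_2}$. Choose one at random, with probability proportional to its weight. Its intersections with the different blocks of the partition are independent, and:

- a singleton lies in $U$ with probability $1/(1+x)$;
- the lower element of a pair lies in $U$ with probability $1/p(x)$;
- the upper element of a pair lies in $U$ with probability $(1+x)/p(x)$;
- given that the upper element lies in $U$, the lower one does with probability $1/(1+x)$.

By (10), the elements of $m+B$ are singletons. So (b) has probability $(1+x)^{-|T|}$.

For $1\le j\le\tau$ with $j\equiv\varepsilon\pmod2$, let $X_j$ indicate that $(F+j)/2\in U$. For $0\le i\le\max(\tau,k)$, let $Y_i$ indicate that $F-i\in U$. By (10), the former positions are lower elements, the latter are upper elements, and all of them lie in different pairs. These indicators therefore have the joint law $\mathbb P_x$. Condition (c) is exactly $\mathcal E_T$, and it is independent of (b).

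It remains to impose (d). If $k=-1$, then $2m=F-m+1$ is a singleton outside $m+B$, and (d) contributes an independent factor $1/(1+x)$.

If $k\ge1$, then $2m$ is the lower element of the pair $\{2m,F-k\}$. By (10), it is none of the positions defining the $X_j$. Thus (d) requires $Y_k=1$. Given this and the values of all the other indicators, (d) has probability $1/(1+x)$.

In both cases, (b), (c) and (d) hold together with probability
$$(1+x)^{-|T|-1}\,\mathbb P_x(\mathcal E_T,\ Y_k=1).$$
There are $H-1-|T|$ gaps in $[1,H]$, so
$$W_m(x)=x^{H-1-|T|}(1+x)^{N_1-|T|-1}p(x)^{N_2}\,\mathbb P_x(\mathcal E_T,\ Y_k=1).$$
Since $H=N_1+2N_2-\varepsilon$, this is (9). ∎

Formula (9) has two consequences. For a fixed shape,
$$W_{m+2}(x)=\alpha(x)\beta(x)\,W_m(x). \tag{11}$$
Also, since $N_2-N_1=k+\varepsilon$,
$$W_m(\rho)=\theta^{k+1}\cdot\rho^{-\varepsilon}\theta^{\varepsilon+|T|}\;\mathbb P_\rho(\mathcal E_T,\ Y_k=1). \tag{12}$$

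Call a semigroup with $c\ge3m$ a *seed* if $m\in\{3\sigma+2,3\sigma+3\}$. For each shape, exactly one of these two values has the required parity. Let $R_k$ be the total weight $Z$ of the seeds with $F-3m=k$. Seeds are exceptional, so $\sum_kR_k$ is finite by Proposition 3.

**Lemma 8.** We have $R_{-1}\ge\rho^3$. For every $k\ge1$,
$$\rho\,\theta^{k-1}R_{-1}\le R_k\le\theta^{k+1}R_{-1}.$$

*Proof.* The semigroup generated by $2$ and $7$ is a seed with $k=-1$ and genus $3$. This gives the first claim.

By (12),
$$R_k=\theta^{k+1}\sum_{\varepsilon,T}\rho^{-\varepsilon}\theta^{\varepsilon+|T|}\,\mathbb P_\rho(\mathcal E_T,\ Y_k=1),$$
and the range of summation is the same for every $k$. For $k=-1$, the probability is $\mathbb P_\rho(\mathcal E_T)$. This gives the upper bound.

For $k\ge1$, changing $Y_k$ from $0$ to $1$ preserves $\mathcal E_T$. Hence, by (2),
$$\mathbb P_\rho(\mathcal E_T,\ Y_k=1)\ge\mathbb P_\rho(Y_k=1)\,\mathbb P_\rho(\mathcal E_T)=\frac{\rho}{\theta^2}\,\mathbb P_\rho(\mathcal E_T).$$
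This gives the lower bound. ∎

## 6. Proofs of the theorems

Define $u_n$ by
$$\sum_{n\ge0}u_nz^n=\frac1{1-\alpha(\rho z)\beta(\rho z)},$$
and put $u_n=0$ for $n<0$.

**Lemma 9.** There is a constant $u_\infty\in[0.1,1]$ such that $|u_n-u_\infty|\le2e^{-n/100}$ for all $n\ge0$.

*Proof.* We have $u_0=1$, and for $n\ge1$,
$$u_n=\rho^3u_{n-3}+2\rho^4u_{n-4}+2\rho^5u_{n-5}+\rho^6u_{n-6}.$$
The coefficients sum to $1$. By induction, for $n,i\ge0$ the term $u_{n+i}$ is a convex combination of $u_{n-5},\dots,u_n$ in which $u_n$ has coefficient $u_i$. The six numbers
$$(u_3,\dots,u_8)=(\rho^3,\,2\rho^4,\,2\rho^5,\,2\rho^6,\,4\rho^7,\,8\rho^8)$$
all exceed $0.1$.

Let $Q_n$ be the real convex hull of $u_{n-5},\dots,u_n$. These intervals are nested, with $Q_0=[0,1]$, and
$$Q_{n+8}\subseteq0.1\,u_n+0.9\,Q_n .$$
So $Q_n$ has length at most $0.9^{\lfloor n/8\rfloor}\le2e^{-n/100}$. The common point $u_\infty$ of the intervals lies in $Q_8\subseteq[0.1,1]$. ∎

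For $A\subseteq\{-1,1,2,\dots\}$, let $n_g(A)$ count the semigroups of genus $g$ with $F-3m\in A$.

**Proposition 10.** For every such $A$ and every $g\ge0$,
$$\Bigl|\,n_g(A)\rho^g-u_\infty\sum_{k\in A}R_k\Bigr|\le10^5Ke^{-\eta g}.$$

*Proof.* Let $y_j$ be $\rho^j$ times the number of seeds of genus $j$ with $k\in A$. Then $\sum_jy_j=\sum_{k\in A}R_k$, and Proposition 3 gives $y_j\le Ke^{-\eta j}$.

By (11), the generating function of the semigroups with $k\in A$ and $m\ge3\sigma+2$ equals that of the corresponding seeds divided by $1-\alpha(x)\beta(x)$. These semigroups therefore contribute $\sum_{j\le g}y_ju_{g-j}$ to $n_g(A)\rho^g$. All other semigroups with $k\in A$ are exceptional.

The difference to be estimated is thus at most
$$b_g\rho^g+\sum_{j\le g}y_j|u_{g-j}-u_\infty|+\sum_{j>g}y_j .$$
By Proposition 3 and Lemma 9, this is at most
$$Ke^{-\eta g}\Bigl(1+2\sum_{n\ge0}e^{(\eta-1/100)n}+\sum_{n\ge1}e^{-\eta n}\Bigr)\le10^5Ke^{-\eta g}.\qquad∎$$

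*Proof of Theorems 1 and 2.* Put
$$L=u_\infty R_{-1},\qquad \hat L=u_\infty\sum_{k\ge1}R_k .$$
Proposition 10 with $A=\{-1\}$ and with $A=\{1,2,\dots\}$ gives the stated asymptotics of $s_g$ and $\hat n_g$. Lemmas 8 and 9 give
$$L\ge0.1\rho^3,\qquad \frac{\rho}{1-\theta}\le\frac{\hat L}L\le\frac{\theta^2}{1-\theta}.$$

Define $\Gamma=L+(1-\rho-\rho^2)\hat L$. Since $\rho+\rho^2=1/\theta$,
$$\Gamma=L-\frac{1-\theta}{\theta}\hat L\ \ge\ (1-\theta)L\ >\ 0.087\cdot0.1\cdot0.286\ >\ 0.002 .$$
By (1), Proposition 10 and the inequality $\rho e^\eta<1$,
$$\bigl|(n_g-n_{g-1}-n_{g-2})\rho^g-\Gamma\bigr|\le4\cdot10^5\exp(10^{24}-\eta g). \tag{13}$$
For $g\ge10^{29}$ we have $\eta g\ge5\cdot10^{24}$, so the right side is less than $10^{-3}$. This proves Theorem 1.

Finally, put $S'=\Gamma/(\rho+\rho^2-1)>0$ and $v_g=n_g+S'\psi^g$. By (13),
$$f_g:=v_g-v_{g-1}-v_{g-2}=O(\lambda^g),$$
where we set $v_{-1}=v_{-2}=0$. Solving the recurrence gives
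$$v_g=\frac1{\sqrt5}\sum_{j=0}^gf_j\bigl(\varphi^{g+1-j}-(-\varphi)^{-(g+1-j)}\bigr).$$
Since $1<\lambda<\varphi$, this equals $S\varphi^g+O(\lambda^g)$ with $S=5^{-1/2}\sum_{j\ge0}f_j\varphi^{1-j}$. This $S$ is $\lim n_g\varphi^{-g}$, which is Zhai's constant. Theorem 2 follows. ∎

**Corollary 11.**

1. The ratio $n_g/n_{g-1}$ is eventually strictly decreasing, and so tends to $\varphi$ from above.
2. For a uniformly random semigroup of genus $g$ and depth at least $4$, the quantity $F-3m$ has a limiting distribution as $g\to\infty$. The value $k\ge1$ has limiting probability $R_k/\sum_{j\ge1}R_j$. In particular, the depth is exactly $4$ with probability tending to $1$.

*Proof.* Theorem 2 gives
$$n_g^2-n_{g-1}n_{g+1}\sim SS'\Bigl(\frac\varphi\psi+\frac\psi\varphi-2\Bigr)(\varphi\psi)^g,$$
and the constant is positive. This proves the first claim.

For the second, apply Proposition 10 with $A=\{k\}$. The limiting probabilities sum to $1$. For fixed $k\ge1$ and large genus, $F=3m+k$ forces depth $4$. ∎
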